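\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[A short proof for inviscid resistive isentropic MHD]{A short proof of global well-posedness for the inviscid resistive isentropic compressible MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Qiao proved that the inviscid and resistive isentropic compressible magnetohydrodynamic (MHD) system on $\T^3$ is globally well-posed near a constant state whose magnetic field $w$ is Diophantine with exponent $r$. We give a short proof of their theorem. The dissipation of the density and that of the velocity are obtained together, from one explicit cross term in Fourier space. This term combines the virial of the fluid displacement with its angular momentum about the axis $w\times\xi$. It is used only at the $L^2$ level, where the whole nonlinearity is handled by one pointwise bound. The argument also gives a stronger result: smallness in $H^n$ for one integer $n>2r+5$ suffices, with no condition on the size of higher norms, and the decay is faster.
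\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

An electrically conducting isentropic gas with resistivity and no viscosity is governed by the magnetohydrodynamic (MHD) system (see, e.g., \cite{LL})
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla p(\rho)=H\cdot\nabla H-\tfrac12\nabla|H|^2,\\
&\partial_tH+u\cdot\nabla H-\Delta H=H\cdot\nabla u-H\dv u,\\
&\dv H=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the magnetic field $H$. The pressure law $p$ is smooth on $(0,\infty)$ with $p'>0$, and the resistivity is normalized to one. We work on the torus $\T^3=\mathbb R^3/\mathbb Z^3$, near the equilibrium $(1,0,w)$. The constant vector $w\in\mathbb R^3$ is assumed to satisfy the Diophantine condition: for some $c>0$ and $r>2$,
\begin{equation}\label{Dio}
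|w\cdot k|\geq c|k|^{-r},\qquad\forall k\in\mathbb Z^3\setminus\{0\}.
\end{equation}

When viscosity is present as well, global existence near constant states is classical, see Kawashima \cite{Kaw}. When only one of the two dissipations is present, the background field has to compensate for the other. Chen--Zhang--Zhou \cite{CZZ} showed that it does so for incompressible periodic flows under \eqref{Dio}. Their regularity assumptions and decay rates were improved by Xie--Jiu--Liu \cite{XJL} and Bie--Fang--Zhou \cite{BFZ}. For compressible flows, we refer to Wu--Zhai \cite{WZ} and Jiu--Liu--Xie \cite{JLX} in the viscous non-resistive case, and to Qiao--Wu--Xu--Zhai \cite{QWXZ} in the ideal case with velocity damping.

The inviscid and resistive compressible case contains the Euler equations ($H\equiv0$), whose solutions can form singularities \cite{Sid}. With heat conduction, global solutions near a nonzero constant field were constructed by Wang--Xin \cite{WX} in a strip and by Wu--Xu--Zhai \cite{WXZ} on $\T^3$. The isentropic system \eqref{MHD} was settled by Li--Qiao \cite{LQ}, who discovered that the derivatives of the density perpendicular to $w$ are dissipated. Their proof, the only one that we know of, combines the energy estimate with three further estimates for $\dv u$, $w\cdot\nabla u$ and $w\times\nabla\rho$, carried out at different Sobolev levels. The purpose of this paper is to replace this hierarchy by a single identity.

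Put $a:=\rho-1$, $h:=H-w$ and $U:=(a,u,h)$. With $(\nabla h)^\top H:=\sum_lH_l\nabla h_l$, the evolution equations in \eqref{MHD} read
\begin{equation}\label{MHD1}
\left\{
\begin{aligned}
&\partial_ta+u\cdot\nabla a+\rho\dv u=0,\\
&\partial_tu+u\cdot\nabla u+\rho^{-1}\big(p'(\rho)\nabla a+(\nabla h)^\top H-H\cdot\nabla h\big)=0,\\
&\partial_th+u\cdot\nabla h+H\dv u-H\cdot\nabla u=\Delta h.
\end{aligned}
\right.
\end{equation}
The initial datum $U_0=(\rho_0-1,u_0,h_0)$ is always assumed to satisfy
\begin{equation}\label{data}
\inf\rho_0>0,\quad\dv h_0=0,\quad\int\rho_0\,dx=1,\quad\int\rho_0u_0\,dx=\int h_0\,dx=0,
\end{equation}
where all integrals in $x$ are over $\T^3$. For $\xi\in2\pi\mathbb Z^3$ and $s\in\mathbb R$, we write
$$
\hat f(\xi):=\int fe^{-i\xi\cdot x}dx,\qquad\|f\|_s^2:=\sum_\xi(1+|\xi|^2)^s|\hat f(\xi)|^2 .
$$
The dot product on $\mathbb C^n$ is bilinear. Following \cite{LQ}, we set $\mathcal E_s(t):=\|U(t)\|_s^2$, $\mathcal E_{s,0}:=\mathcal E_s(0)$, $\beta:=p'(1)$, and, with $J:=(\frac12,\frac32)$,
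\begin{gather*}
\alpha_1:=\min\Big\{\inf_{\rho\in J}\frac{p'(\rho)}{\rho},\frac12\Big\},\qquad
\alpha_2:=\max\Big\{\sup_{\rho\in J}\frac{p'(\rho)}{\rho},\frac32\Big\},\\
Q_s:=\sup_{0\le k\leq s+3,\ \rho\in J}|p^{(k)}(\rho)|.
\end{gather*}
The letters $C$ and $\kappa$ stand for positive constants depending only on $|w|$, $r$, $c$, $\beta$, $\alpha_1$, $\alpha_2$ and $Q_0$. Constants $C_s$ and $\kappa_s$ may depend also on $s$ and $Q_s$.

The theorem of Li and Qiao is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LQ}}]\label{thm1}
Assume \eqref{Dio}. Let the positive integers $L,M,N,d$ satisfy
$$
r+3\leq L\leq M-r-1,\qquad M\leq N-r-2,\qquad d>2\tau,
$$
where $\tau:=N+r-L$. There are $\varepsilon_0,C_0>0$, depending only on $N$, $d$, $L$, $|w|$, $r$, $c$, $\beta$, $\alpha_1$, $\alpha_2$ and $Q_{N+d}$, with the following property. If $U_0\in H^{N+d}$ satisfies \eqref{data} and
\begin{equation}\label{small}
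\mathcal E_{N,0}\Big(1+\mathcal E_{N+d,0}^{\frac{2\tau}{d-2\tau}}\Big)\leq\varepsilon_0,
\end{equation}
then:

(i) System \eqref{MHD} has a unique global solution with $U(0)=U_0$ and $U\in C([0,\infty);H^{N+d})$.

(ii) For all $t\geq0$, one has $\frac34\leq\rho\leq\frac54$, $\mathcal E_{N+d}(t)\leq C_0\mathcal E_{N+d,0}$, and
$$
\mathcal E_N(t)\leq C_0\mathcal E_{N,0}\bigg[1+\Big(\frac{\mathcal E_{N,0}}{\mathcal E_{N+d,0}}\Big)^{\frac\tau d}t\bigg]^{-\frac d\tau}.
$$
\end{theorem}

The upper bound $\frac54$ is misprinted as $\frac45$ in the statement in \cite{LQ}. We deduce Theorem \ref{thm1} from a stronger result, which is the one that our argument gives directly.

\begin{theorem}\label{thm2}
Assume \eqref{Dio} and fix an integer $n>2r+5$. There is $\varepsilon>0$, depending only on $n$, $|w|$, $r$, $c$, $\beta$, $\alpha_1$, $\alpha_2$ and $Q_n$, with the following property. If $m\geq n$ is an integer and $U_0\in H^m$ satisfies \eqref{data} and $\|U_0\|_n\leq\varepsilon$, then \eqref{MHD} has a unique global solution with $U(0)=U_0$ and $U\in C([0,\infty);H^m)$. Moreover, $\frac34\leq\rho\leq\frac54$, and
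\begin{equation}\label{decay}
\|U(t)\|_l\leq C_s\|U_0\|_s(1+t)^{-\frac{s-l}{2(r+1)}}
\end{equation}
for all $t\ge0$ and all integers $3\leq s\leq m$ and $0\leq l\leq s$.
\end{theorem}

\begin{remark}
The hypotheses of Theorem \ref{thm1} force $N+d>9r+12$ and $\tau\geq3r+3$. Theorem \ref{thm2} needs only $n>2r+5$ derivatives, removes $\mathcal E_{N+d,0}$ from the smallness condition, and improves the decay exponent of $\mathcal E_N$ from $d/\tau$ to $d/(r+1)$.
\end{remark}

We now explain the idea on the linearized system, at a frequency $\xi\neq0$. Since $h$ is dissipated, we drop all terms containing $\hat h$ from the right-hand sides. For $z:=h-wa$, what remains is
$$
\partial_t\hat u=-i\beta\xi\hat a,\qquad\partial_t\hat z=i(w\cdot\xi)\hat u .
$$
Thus $\zeta:=\hat z/(iw\cdot\xi)$ acts as the displacement of the fluid. The virial $\re(\overline{\hat u}\cdot\zeta)$ has time derivative $|\hat u|^2-\beta|\hat a|^2$, again up to terms containing $\hat h$. The two squares have opposite signs, and this is the obstacle. To remove it, we add a multiple of the angular momentum $\re\big(\overline{\hat u}\cdot(\zeta\times(w\times\xi))\big)$. By skew-symmetry, its derivative has no term quadratic in $\hat u$, and it consists of the torque of the pressure, a nonzero multiple of $|\hat a|^2$. For the right multiple, the sum has derivative $|\hat u|^2+\beta|\hat a|^2$. This yields a Lyapunov functional which is equivalent to $\|U\|_0^2$ and dissipates $\|U\|_{-r-1}^2$. No derivative ever falls on the nonlinear terms in this step. Higher derivatives are controlled by the usual estimate for symmetric systems.

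The general framework is not new. Adding a compensating cross term to the energy in Fourier space is the method of Umeda--Kawashima--Shizuta \cite{UKS} and Shizuta--Kawashima \cite{SK}; see also \cite{BZ}, and \cite{UDK} for decay with loss of regularity. The variable $z$ is the linearization of $H/\rho-w$, the quantity in the classical frozen-in law \cite{LL}. The role of $w\times\xi$ and its lower bound come from \cite{LQ}. Playing the decay of a low norm against the boundedness of a high norm is the two-tier scheme of Guo--Tice \cite{GT}. It is used in \cite{CZZ,LQ,QWXZ}, and \cite{QWXZ} obtains a rate of the form \eqref{decay} for the damped model. Our contribution is the explicit matrix \eqref{K} and the resulting Lemma \ref{lem-low}.

Section \ref{sec2} introduces this matrix and recalls two standard tools. The a priori estimates are proved in Section \ref{sec3}, and both theorems in Section \ref{sec4}.

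\section{Preliminaries}\label{sec2}

The Diophantine condition enters only through the following lemma.

\begin{lemma}\label{lem-K}
Assume \eqref{Dio} and let $\xi\in2\pi\mathbb Z^3\setminus\{0\}$. The formula
\begin{equation}\label{K}
Kv:=\frac{v}{w\cdot\xi}+2\,\frac{v\times(w\times\xi)}{|w\times\xi|^2}
\end{equation}
defines a real $3\times3$ matrix $K=K(\xi)$ such that, for all $v\in\mathbb C^3$,
\begin{equation}\label{Kprop}
(w\cdot\xi)\re(\bar v\cdot Kv)=|v|^2,\qquad\xi\cdot Kw=-1,\qquad|Kv|\leq3c^{-1}|\xi|^r|v|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Dio}, $|w\cdot\xi|\geq c|\xi|^{-r}$. Pick a coordinate vector $e_j$ with $\xi\times e_j\neq0$. Then $\xi\times e_j$ lies in $2\pi\mathbb Z^3$ and has length at most $|\xi|$, so
$$
|w\times\xi|\geq|(w\times\xi)\cdot e_j|=|w\cdot(\xi\times e_j)|\geq c|\xi|^{-r}.
$$
Hence $K$ is well defined and the last property holds. The first holds because $v\mapsto v\times(w\times\xi)$ is real and skew-symmetric. The second follows from $\xi\cdot\big(w\times(w\times\xi)\big)=-|w\times\xi|^2$.
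\end{proof}

Next come Moser's inequalities, see \cite[Proposition 2.1]{Maj}.

\begin{lemma}\label{lem-Moser}
Let $s\geq1$ be an integer and $|\gamma|\leq s$. Then
$$
\|\partial^\gamma(fg)-f\partial^\gamma g\|_0\leq C_s\big(\|\nabla f\|_{L^\infty}\|g\|_{s-1}+\|g\|_{L^\infty}\|f\|_s\big).
$$
If $f$ takes values in a closed ball centered at $0$ on which $F$ is smooth, then $\|F(f)-F(0)\|_s\leq C'\|f\|_s$, where $C'$ depends only on $s$, the ball, and the $C^s$ norm of $F$ on it.
\end{lemma}

System \eqref{MHD1} has the form
\begin{equation}\label{sym}
\partial_tU+\sum_{j=1}^3A_j(U)\partial_jU=(0,0,\Delta h).
\end{equation}
It is symmetrized by $S(U):=\operatorname{diag}(p'(\rho)/\rho,\ \rho I,\ I)$, since
$$
S(U)A_j(U)=
\begin{pmatrix}
\rho^{-1}p'u_j&p'e_j^\top&0\\
p'e_j&\rho u_jI&e_jH^\top-H_jI\\
0&He_j^\top-H_jI&u_jI
\end{pmatrix}.
$$
So the classical local theory for symmetric hyperbolic-parabolic systems applies, see \cite{VH} and \cite[Chapter II]{Kaw}. As in \cite{LQ}, we use it in the periodic setting, where the proof is the same.

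\begin{lemma}\label{lem-local}
Let $m\geq3$ be an integer, $U_0\in H^m$ and $\inf\rho_0>0$. Then \eqref{MHD1} has a unique maximal solution $U\in C([0,T_{\max});H^m)$ with $U(0)=U_0$ and $\rho>0$. It satisfies $\nabla h\in L^2(0,T;H^m)$ for every $T<T_{\max}$. If $T_{\max}<\infty$, then $\|U\|_m+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T_{\max})$.
\end{lemma}

Suppose that \eqref{data} holds. The function $D=\dv h$ solves $\partial_tD+\dv(uD)=\Delta D$ with zero initial value. Thus $\dv h=0$, and $U$ solves \eqref{MHD}. The equations for $\rho$, $\rho u$ and $h$ are then in divergence form, so the three integrals in \eqref{data} are conserved:
\begin{equation}\label{means}
\int a\,dx=0,\qquad\int h\,dx=0,\qquad\int u\,dx=-\int au\,dx.
\end{equation}

\section{A Priori Estimates}\label{sec3}

Fix an absolute constant $\eta\in(0,1]$ such that $\|U\|_3\leq\eta$ implies $\|U\|_{L^\infty}\leq\frac14$. In this section, \eqref{Dio} and \eqref{data} hold, $U\in C([0,T];H^m)$ is a solution given by Lemma \ref{lem-local}, and we assume that
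\begin{equation}\label{boot}
\mathcal B(T):=\sup_{0\leq t\leq T}\|U(t)\|_3+\int_0^T\|U(t)\|_3\,dt\leq\eta.
\end{equation}
In particular, $\frac34\leq\rho\leq\frac54$ and $\alpha_1I\leq S(U)\leq\alpha_2I$. No constant below depends on $T$. We write $\sigma:=r+1$.

The first lemma is the standard energy estimate.

\begin{lemma}\label{lem-high}
For every integer $3\leq s\leq m$, one has $\|U(t)\|_s\leq C_s\|U_0\|_s$ on $[0,T]$.
\end{lemma}

\begin{proof}
For $|\gamma|\leq s$, the function $V=\partial^\gamma U$ solves
$$
\partial_tV+\sum_jA_j(U)\partial_jV=(0,0,\Delta\partial^\gamma h)-G,\qquad G:=\sum_j[\partial^\gamma,A_j(U)]\partial_jU.
$$
Lemma \ref{lem-Moser}, with $f=A_j(U)-A_j(0)$ and $g=\partial_jU$, gives $\|G\|_0\leq C_s\|\nabla U\|_{L^\infty}\|U\|_s$. Multiply the equation by $2S(U)V$ and integrate. Since $SA_j$ is symmetric and the last block of $S$ is the identity,
$$
\frac d{dt}\int V\cdot SV\,dx+2\|\nabla\partial^\gamma h\|_0^2
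=\int V\cdot\Big(\partial_tS+\sum_j\partial_j(SA_j)\Big)V\,dx-2\int V\cdot SG\,dx .
$$
(For $|\gamma|=m$, this is justified as usual by Friedrichs mollifiers.) The matrix $S$ depends on $a$ alone, and $|\partial_ta|\leq C|\nabla U|$. Hence the right-hand side is at most $C_s\|U\|_3\|U\|_s^2$. Sum over $|\gamma|\le s$, and apply Gr\"onwall's inequality together with \eqref{boot}.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem-low}
There is a function $X\in C^1([0,T])$ such that $C^{-1}\|U\|_0^2\leq X\leq C\|U\|_0^2$ and
\begin{equation}\label{Lyap}
X'+\kappa\|U\|_{-\sigma}^2\leq C\|U\|_3X.
\end{equation}
\end{lemma}

\begin{proof}
Set $R=(R_1,R_2,R_3):=-\sum_j\big(A_j(U)-A_j(0)\big)\partial_jU$. Then $|R|\leq C|U||\nabla U|$ pointwise, so
\begin{equation}\label{R}
\|R\|_0\leq C\|U\|_3\|U\|_0 .
\end{equation}
In Fourier variables, \eqref{sym} becomes
\begin{equation}\label{Fourier}
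\left\{
\begin{aligned}
\partial_t\hat a&=-i\xi\cdot\hat u+\hat R_1,\\
\partial_t\hat u&=-i\beta\xi\hat a+i(w\cdot\xi)\hat h-i\xi(w\cdot\hat h)+\hat R_2,\\
\partial_t\hat h&=i(w\cdot\xi)\hat u-iw(\xi\cdot\hat u)-|\xi|^2\hat h+\hat R_3.
\end{aligned}
\right.
\end{equation}
As the matrices $S(0)A_j(0)$ are real and symmetric, the energy $E_\xi:=\beta|\hat a|^2+|\hat u|^2+|\hat h|^2$ satisfies
\begin{equation}\label{E}
E_\xi'+2|\xi|^2|\hat h|^2\leq C|\hat R||\hat U|.
\end{equation}

Let $\xi\neq0$, so that $|\xi|\geq1$, and put $\hat z:=\hat h-w\hat a$. By \eqref{Fourier},
$$
\partial_t\hat u=-i\beta\xi\hat a+g_1,\qquad\partial_t\hat z=i(w\cdot\xi)\hat u+g_2,
$$
where $|g_1|+|g_2|\leq C(|\xi|^2|\hat h|+|\hat R|)$. With $K$ from Lemma \ref{lem-K}, define
$$
\Phi_\xi:=-\im\big(\overline{\hat u}\cdot K\hat z\big).
$$
Differentiating, and using $K\hat z=K\hat h-\hat aKw$, we find
\begin{align*}
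\Phi_\xi'={}&\beta|\hat a|^2\,\xi\cdot Kw-(w\cdot\xi)\re\big(\overline{\hat u}\cdot K\hat u\big)\\
&-\beta\re\big(\overline{\hat a}\,\xi\cdot K\hat h\big)-\im\big(\overline{g_1}\cdot K\hat z+\overline{\hat u}\cdot Kg_2\big).
\end{align*}
By \eqref{Kprop}, the first line equals $-\beta|\hat a|^2-|\hat u|^2$, and the second is bounded by $C|\xi|^r(|\xi|^2|\hat h|+|\hat R|)|\hat U|$. The same bound holds for $|\hat h|^2$. Therefore
\begin{equation}\label{Phi}
\Phi_\xi'+E_\xi\leq C|\xi|^r\big(|\xi|^2|\hat h|+|\hat R|\big)|\hat U|,\qquad|\Phi_\xi|\leq C|\xi|^rE_\xi .
\end{equation}

For $\delta\in(0,1)$, set $F_\xi:=E_\xi+\delta|\xi|^{-2\sigma}\Phi_\xi$. Since $r+2-2\sigma=1-\sigma$, it follows from \eqref{E}, \eqref{Phi} and Young's inequality that
\begin{align*}
F_\xi'+2|\xi|^2|\hat h|^2+\delta|\xi|^{-2\sigma}E_\xi
&\leq C\delta\,|\xi||\hat h|\,|\xi|^{-\sigma}|\hat U|+C|\hat R||\hat U|\\
&\leq2|\xi|^2|\hat h|^2+C\delta^2|\xi|^{-2\sigma}E_\xi+C|\hat R||\hat U|.
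\end{align*}
Fixing $\delta$ small, independently of $\xi$, we obtain
\begin{equation}\label{F}
\tfrac12E_\xi\leq F_\xi\leq2E_\xi,\qquad F_\xi'+\tfrac\delta2|\xi|^{-2\sigma}E_\xi\leq C|\hat R||\hat U|.
\end{equation}

Finally, let $X:=E_0+\sum_{\xi\neq0}F_\xi$. This is a quadratic form in $U$ equivalent to $\|U\|_0^2$, and it is $C^1$ in time because $U\in C^1([0,T];L^2)$. Sum \eqref{F} over $\xi\ne0$, add \eqref{E} for $\xi=0$, and use Parseval's identity and \eqref{R}. This gives
$$
X'+\kappa\sum_{\xi\neq0}|\xi|^{-2\sigma}|\hat U(\xi)|^2\leq C\|U\|_3\|U\|_0^2 .
$$
By \eqref{means} and \eqref{boot}, the missing mode satisfies $|\hat U(0)|^2\leq\|U\|_0^4\leq\|U\|_3\|U\|_0^2$. Adding $\kappa|\hat U(0)|^2$ to both sides yields \eqref{Lyap}.
\end{proof}

Interpolation between the two lemmas gives the decay.

\begin{proposition}\label{prop}
Under \eqref{boot}, estimate \eqref{decay} holds on $[0,T]$ for all integers $3\leq s\leq m$ and $0\leq l\leq s$.
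\end{proposition}

\begin{proof}
By Lemma \ref{lem-high}, we may assume $U_0\neq0$. With the constant $C$ of \eqref{Lyap}, put
$$
y(t):=\|U_0\|_s^{-2}X(t)\exp\Big(-C\int_0^t\|U\|_3\,dt'\Big).
$$
By \eqref{boot} and Lemma \ref{lem-low}, $y$ is comparable to $\|U\|_0^2/\|U_0\|_s^2$, and $y'\leq-\kappa\|U\|_{-\sigma}^2/\|U_0\|_s^2$. H\"older's inequality on the Fourier side and Lemma \ref{lem-high} give
$$
\|U\|_0^{2+2\sigma/s}\leq\|U\|_{-\sigma}^2\|U\|_s^{2\sigma/s}\leq C_s\|U\|_{-\sigma}^2\|U_0\|_s^{2\sigma/s}.
$$
Hence $y'\leq-\kappa_sy^{1+\sigma/s}$ and $y(0)\leq C$, which imply $y(t)\leq C_s(1+t)^{-s/\sigma}$. This is \eqref{decay} for $l=0$. The general case follows from $\|U\|_l\leq\|U\|_0^{1-l/s}\|U\|_s^{l/s}$ and Lemma \ref{lem-high}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $U$ be the maximal solution of Lemma \ref{lem-local}. Since $n>2r+5$, the exponent $\frac{n-3}{2(r+1)}$ exceeds $1$. Proposition \ref{prop}, with $s=n$ and $l=3$, therefore provides a constant $C_*\geq1$, independent of $m$, such that for every $T<T_{\max}$,
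$$
\mathcal B(T)\leq\eta\quad\Longrightarrow\quad\mathcal B(T)\leq C_*\|U_0\|_n .
$$
Take $\varepsilon:=\eta/(2C_*)$. The function $\mathcal B$ is continuous, satisfies $\mathcal B(0)\leq\eta/2$, and takes no value in $(\eta/2,\eta]$. So \eqref{boot} holds for all $T<T_{\max}$. Consequently, $\frac34\leq\rho\leq\frac54$ and \eqref{decay} hold on $[0,T_{\max})$. In particular $\|U\|_m$ is bounded there, and Lemma \ref{lem-local} gives $T_{\max}=\infty$ as well as uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The hypotheses give $N\geq L+2r+3$. Hence $N\geq3r+6>2r+5$ and $\tau\geq r+1$. Apply Theorem \ref{thm2} with $n=N$ and $m=N+d$, and set $\varepsilon_0:=\varepsilon^2$. Condition \eqref{small} implies $\|U_0\|_N\leq\varepsilon$. This proves (i) and the bounds on $\rho$, and \eqref{decay} with $l=s=N+d$ is the bound on $\mathcal E_{N+d}$.

For the last estimate, we may assume $U_0\neq0$ and $t>0$. Put $\theta:=(\mathcal E_{N,0}/\mathcal E_{N+d,0})^{\tau/d}\,t$. We use \eqref{decay} with $l=N$, once for $s=N$ and once for $s=N+d$. Since $(1+t)^{-d/(r+1)}\leq t^{-d/\tau}$, there is a constant $C'$, depending only on the quantities listed in the theorem, such that
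\begin{align*}
\mathcal E_N(t)&\leq C'\min\big\{\mathcal E_{N,0},\ \mathcal E_{N+d,0}\,t^{-d/\tau}\big\}\\
&=C'\mathcal E_{N,0}\max\{1,\theta\}^{-d/\tau}\leq2^{d/\tau}C'\mathcal E_{N,0}(1+\theta)^{-d/\tau}.
\end{align*}
This completes the proof of (ii).
\end{proof}

\end{document}
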